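\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{ex}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\textbf{A Liouville theorem for entropic optimal transport between periodic measures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ and $\nu$ be nonzero periodic measures on $\R^n$. Both may be singular, and their period lattices may be incommensurate. We classify all global solutions of the Schr\"odinger system with marginals $\mu$ and $\nu$, which is the positive temperature form of the Monge-Amp\`ere equation of optimal transport. No growth condition and no Diophantine condition is imposed. The solutions are in one-to-one correspondence with pairs $(A,b)$, where $A$ is positive definite with prescribed determinant and $b\in\R^n$. The gradient of each solution is $Ax+b$ plus a Lipschitz quasi-periodic function. At zero temperature, we show that every cyclically monotone coupling of $\mu$ and $\nu$ stays within logarithmic distance of a linear map.

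For the Dirac comb, we obtain a characterization of Riemann theta functions, and we find all doubly stochastic scalings of the infinite matrix $(e^{i\cdot j})_{i,j\in\Z^n}$.
\end{abstract}

\section{Introduction}

Global solutions of elliptic problems in periodic media often stay close to solutions of a problem with constant coefficients. Examples are the plane-like minimizers of Moser \cite{M1} and Caffarelli-de la Llave \cite{CdL}, and the Liouville theorems of Avellaneda-Lin \cite{AL} and Moser-Struwe \cite{MS}. When the medium is periodic in the dependent variable as well, the arithmetic of the slope matters. The minimizers may leave gaps, and Moser's theorem on smooth foliations \cite{M2} is perturbative and requires a Diophantine slope.

For the Monge-Amp\`ere equation, the model result is the theorem of J\"orgens, Calabi and Pogorelov: global convex solutions of $\det D^2u=1$ are quadratic. Caffarelli-Li \cite{CL} and Li-Lu \cite{LL} showed that if $\mu$ has a periodic density with H\"older continuous, respectively bounded, logarithm, then every global convex solution of
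\begin{equation}\label{MA}
\det D^2u=\mu\quad\text{in }\R^n
\end{equation}
is a quadratic polynomial plus a periodic function. Jin-Li-Tran-Tu \cite{JLTT} proved this for every nonzero periodic measure.

Equation \eqref{MA} describes optimal transport between $\mu$ and Lebesgue measure, so only one marginal carries a microstructure. We study transport between \emph{two} arbitrary periodic measures, for instance between two crystals. Let $\mu,\nu$ be nonzero nonnegative locally finite Borel measures, periodic with respect to lattices $\Gamma,\Gamma'$ of rank $n$, with mean densities $m_\mu,m_\nu$. For a temperature $\varepsilon>0$, we consider the Schr\"odinger system
\begin{equation}\label{sys}
e^{u(x)/\varepsilon}=\int e^{(x\cdot y-v(y))/\varepsilon}\ud\nu(y),\qquad
e^{v(y)/\varepsilon}=\int e^{(x\cdot y-u(x))/\varepsilon}\ud\mu(x).
\end{equation}
It says that $\pi=e^{(x\cdot y-u(x)-v(y))/\varepsilon}\mu\otimes\nu$ has marginals $\mu$ and $\nu$. This is the equation of entropic optimal transport \cite{N}. For its relation to the Monge-Amp\`ere equation as $\varepsilon\to0$, see Berman \cite{Ber}.

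For compactly supported marginals of equal mass, existence and uniqueness for \eqref{sys} are classical \cite{Beu,N}. Local regularity has been studied by Gvalani-Koch \cite{GK1,GK2}. For marginals of infinite mass, there are one-dimensional uniqueness theorems of Miles-Williamson \cite{MW} and Sun \cite{S}, stated in terms of power series. We know of no earlier classification for periodic marginals.

\subsection{Main results}

\begin{Definition}
A \emph{global solution} is a pair of Borel functions $u,v:\R^n\to\R$ satisfying \eqref{sys} everywhere. We identify $(u,v)$ with $(u+c,v-c)$. A positive definite symmetric matrix $A$ is \emph{compatible} if $\det A=m_\mu/m_\nu$. A global solution has \emph{type} $(A,b)$ if
\[
u(x)=\tfrac12x^\top Ax+b\cdot x+o(|x|)\quad\text{as }|x|\to\infty.
\]
\end{Definition}

Global solutions are smooth and convex. A pair satisfying \eqref{sys} only almost everywhere can be modified on null sets into a global solution, since a Laplace transform is finite on a convex set.

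We first construct the solutions.

\begin{Theorem}\label{thm:exist}
For every compatible $A$ and every $b\in\R^n$, there is exactly one global solution $(u_{A,b},v_{A,b})$ of type $(A,b)$. It satisfies
\begin{equation}\label{mainest}
|\nabla u_{A,b}(x)-Ax-b|\le C,\qquad |\nabla u_{A,b}(x)-\nabla u_{A,\tilde b}(x)|\le C|b-\tilde b|,
\end{equation}
where $C$ depends only on $n,\varepsilon,\Gamma,\Gamma',m_\mu,m_\nu$ and an upper bound for $|A|$. Moreover, there is a Lipschitz, $\Gamma\times\Gamma'$-periodic map $\Phi_A:\R^n\times\R^n\to\R^n$ such that
\[
\nabla u_{A,b}(x)=Ax+b+\Phi_A(x,Ax+b)\quad\text{for all }x,b\in\R^n.
\]
\end{Theorem}

Our main result is that there are no others.

\begin{Theorem}\label{thm:liouville}
Every global solution of \eqref{sys} is $(u_{A,b},v_{A,b})$ for a unique compatible $A$ and a unique $b\in\R^n$.
\end{Theorem}

\begin{Corollary}\label{cor}
If $z$ is a period of $\mu$ and $Az$ is a period of $\nu$, then $z$ is a period of $u_{A,b}-\frac12x^\top Ax-b\cdot x$. In particular, if $\nu$ is Lebesgue measure, then $u$ is a quadratic polynomial plus a $\Gamma$-periodic function for every global solution $(u,v)$.
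\end{Corollary}

The last assertion is the positive temperature counterpart of the theorem in \cite{JLTT}. Part of our argument also applies at zero temperature.

\begin{Theorem}\label{thm:zero}
Let $\pi$ be a coupling of $\mu$ and $\nu$ with cyclically monotone support. Then there are a compatible $A$ and a constant $C$ such that
\[
|y-y'-A(x-x')|\le C\log(2+|x-x'|)\quad\text{for all }(x,y),(x',y')\in\operatorname{supp}\pi.
\]
\end{Theorem}

\begin{Remark}
At zero temperature, $(A,b)$ does not determine the coupling; see Example \ref{ex:zero}. We do not know whether the logarithm in Theorem \ref{thm:zero} can be removed. Our constants in \eqref{mainest} are not uniform as $\varepsilon\to0$, so the theorem of \cite{JLTT} does not follow from ours. Voronoi's conjecture, which is discussed in \cite{JLTT}, is not settled here.
\end{Remark}

\subsection{Key difficulties and proof ideas}

The proofs in \cite{CL,LL,JLTT} use the concavity of $\det^{1/n}$, which makes second differences of $u$ subsolutions. This is lost when $\nu$ is not Lebesgue measure. There is also no periodic cell problem when $A\Gamma$ and $\Gamma'$ are incommensurate. Small divisors cannot be excluded by assumption, because $A$ is an unknown of the problem.

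We use first differences instead. If $z\in\Gamma$ and $z'\in\Gamma'$, then
\begin{equation}\label{translate}
u^z(x)=u(x+z)-z'\cdot x,\qquad v^z(y)=v(y+z')-z\cdot(y+z')
\end{equation}
is again a solution; we suppress $z'$ in the notation. The difference of two solutions solves a linear nonlocal equation, whose ellipticity degenerates where the difference is steep. We show that the difference nevertheless satisfies De Giorgi's inequalities at large scales, with uniform constants.

At a given scale, the translations \eqref{translate} either approximate all translations along the graph of $A$, or a resonance prevents this. Resonances of strength $\delta$ occur at only $O(\log(1/\delta))$ dyadic scales, whatever $A$ is. Hence the errors in the excess decay are summable. One application of this argument gives the first estimate in \eqref{mainest}, and a second gives the other.

For linear equations with quasi-periodic coefficients, estimates without Diophantine conditions were proved by Niu-Zhuge \cite{NZ} in $W^{1,p}$, and by Niu-Wang-Xu-Zhuge \cite{NWXZ} in the Lipschitz norm. We do not use these results, since our coefficients are not known in advance to be quasi-periodic. The iteration over sections follows Caffarelli \cite{C}, as in \cite{CL,JLTT}. The linearization to the Laplacian is in the spirit of Goldman-Huesmann-Otto \cite{GHO}. Deriving $C^{1,\alpha}$ estimates from H\"older estimates for differences is classical \cite[Section 5.3]{CC}.

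Section \ref{sec:quad} establishes the quadratic asymptotics. Section \ref{sec:holder} proves the H\"older estimates for differences, and Section \ref{sec:lip} the two estimates in \eqref{mainest}. The main theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:comb} treats the Dirac comb.

\section{Quadratic asymptotics from a homogenization estimate}\label{sec:quad}

The problem is invariant under translations of $x$ and $y$, under $(x,y)\mapsto(Tx,T^{-\top}y)$, and under multiplication of both measures by one constant. Dilating both variables changes $\varepsilon$. We therefore assume that $\varepsilon=m_\mu=m_\nu=1$, and write
\[
\Psi(x,y)=u(x)+v(y)-x\cdot y.
\]
Fix half-open fundamental parallelepipeds $D,D'$ of $\Gamma,\Gamma'$. Every translate of $D$ has $\mu$-measure $|D|$, and likewise for $D'$ and $\nu$. Unless stated otherwise, $c,C>0$ depend only on $n$ and on an upper bound for $\diam D$, $\diam D'$, $|D|^{-1}$, $|D'|^{-1}$.

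This section treats two cases together:
\begin{itemize}
\item[(P)] $(u,v)$ is a global solution and $\pi=e^{-\Psi}\mu\otimes\nu$;
\item[(Z)] $u$ is a lower semicontinuous proper convex function, and $\pi$ is a coupling of $\mu,\nu$ supported in the graph of $\partial u$.
\end{itemize}
In both cases $u$ is finite and superlinear. In (P), restrict the first integral in \eqref{sys} to an arbitrary translate of $D'$. In (Z), the domains of $u$ and of its Legendre transform are convex sets of full $\mu$- and $\nu$-measure, hence equal to $\R^n$.

\subsection{Comparison in a large section}

Fix $x_0$ and $y_0\in\partial u(x_0)$. After translating, $x_0=y_0=0$ and $u(0)=0$. Let $S_h=\{u<h\}$. By John's lemma, $S_h=x_h+T\Omega$ with $B_1\subset\Omega\subset B_n$. Set
\[
\delta=\delta(h)=\max\{\diam(T^{-1}D),\ h^{-1}\diam(T^\top D'),\ h^{-1/2}\}.
\]
The sections exhaust $\R^n$ and $\diam S_h=o(h)$. Thus $\delta(h)\to0$ as $h\to\infty$.

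We use the variables $\xi=T^{-1}(x-x_h)$ and $\eta=T^\top y/h$, and put $U(\xi)=u(x)/h-1$. Then $U=0$ on $\partial\Omega$ and $\min U=-1$. The images $\hat\mu,\hat\nu$ of $\mu,\nu$ have mean densities $m=|\det T|$ and $m'=h^n/m$. Put $\lambda=m/m'$. Their cells have diameter at most $\delta$, so
\begin{equation}\label{cells}
\hat\mu(E)\le m|E+\overline B_\delta|,\qquad m|E|\le\hat\mu(E+\overline B_\delta),
\end{equation}
and the same holds for $\hat\nu,m'$. When $\delta<1$, we also have $1\le Cm\delta$. By convexity,
\begin{equation}\label{shrink}
\overline B_\rho((1-\rho)\xi)\subset\overline\Omega\ \text{ and }\ U\le U(\xi)+\rho\text{ on this ball}
\qquad(\xi\in\overline\Omega,\ 0<\rho<1).
\end{equation}
Write $w^*(\eta)=\max_{\xi\in\overline\Omega}(\xi\cdot\eta-w(\xi))$. This function is $n$-Lipschitz.

In case (P), the density of $\pi$ with respect to $\hat\mu\otimes\hat\nu$ is $e^{-h(U(\xi)+V(\eta)-\xi\cdot\eta)}$, where $e^{hV(\eta)}=\int e^{h(\xi\cdot\eta-U)}\ud\hat\mu$. Restrict this integral to the ball in \eqref{shrink}, with $\rho=\delta$ and $\xi$ a maximizer for $U^*(\eta)$. The ball contains a cell, so
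\begin{equation}\label{Vlower}
V(\eta)\ge U^*(\eta)-C\delta(1+|\eta|).
\end{equation}

\begin{Lemma}\label{lem:comparison}
Let $0<a\le\frac12$ and $L\ge1$ satisfy $\delta\le c(a/L)^{n+3}$. Let $w$ be convex and $C^2$ near $\overline\Omega$, with $|\nabla w|\le L$ on $\overline\Omega$.
\begin{itemize}
\item[(i)] If $\det D^2w\ge(1+a)\lambda$ in $\Omega$ and $w\le0$ on $\partial\Omega$, then $w\le U+a$ in $\Omega$.
\item[(ii)] If $\det D^2w\le(1-a)\lambda$ in $\Omega$ and $w\ge0$ on $\partial\Omega$, then $U\le w+a$ in $\Omega$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $E_t=\Omega\cap\{w-U>t\}$ in case (i), and $E_t=\Omega\cap\{U-w>t\}$ in case (ii). Suppose that $E_a$ contains a point $\xi$. Then $|E_{a/2}|\ge c(a/L)^n$. In (i) this follows from \eqref{shrink} with $\rho=ca/L$. In (ii) it holds because $U\ge U(\xi)$ on half of the ball $B_{a/(2L)}(\xi)\subset\Omega$.

Put $s=C_1L\delta/a$ with $C_1$ large. By hypothesis, we may assume $s\le a/24$. We claim that
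\begin{equation}\label{levels}
(1+a)|E_t|\le|E_{t-3s}|+C\delta\qquad\text{for }a/4\le t\le a/2.
\end{equation}
Integrating in $t$ gives $ca^2(a/L)^n\le Cs$, which contradicts the bound on $\delta$. It remains to prove \eqref{levels}.

\textbf{Case (i).} Let $F=\nabla w(E_t)+\overline B_\delta$. By \eqref{cells}, $\hat\nu(F)\ge(1+a)m|E_t|$. For $\eta\in F$, we have $|\eta|\le L+1$ and $U^*(\eta)-w^*(\eta)>t-2n\delta$. The concave function $\psi(\xi)=\xi\cdot\eta-U(\xi)-U^*(\eta)$ vanishes at some $\xi_\eta\in\overline\Omega$. It is at most $-s$ on $\overline\Omega\setminus E_{t-2s}$, and in particular on $\partial\Omega$. Hence
\[
\psi(\xi)\le-s\max\{1,|\xi-\xi_\eta|/(2n)\}\quad\text{for all }\xi\in\R^n\setminus E_{t-2s}.
\]
In (Z), it follows that $(\R^n\setminus E_{t-2s})\times F$ is $\pi$-null. In (P), by \eqref{Vlower}, its $\pi$-measure is at most
\[
CL^nmm'e^{-hs/2}\le Ch^{3n/2}e^{-\sqrt h}\le C,
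\]
since $L\le1/\delta\le\sqrt h$. Therefore $(1+a)m|E_t|\le\hat\mu(E_{t-2s})+Cm\delta$. By \eqref{shrink}, $(1-\delta)(E_{t-2s}+\overline B_\delta)\subset E_{t-3s}$. Now \eqref{cells} gives \eqref{levels}.

\textbf{Case (ii).} Points of $E_{a/8}$ are at distance at least $a/(8L)$ from $\partial\Omega$, so $U$ is $CL/a$-Lipschitz near them. Thus $E_t+\overline B_\delta\subset E_{t-s}$, and $m|E_t|\le\hat\mu(E_{t-s})$.

Let $F=\{w^*-U^*>t-2s\}$. If $\eta\in F+\overline B_\delta$, a maximizer for $w^*(\eta)$ lies in $E_{t-3s}$, so $\eta\in\nabla w(E_{t-3s})$. Hence $\hat\nu(F)\le(1-a)m|E_{t-3s}|$. For $\xi\in E_{t-s}$ and $\eta\notin F$,
\[
U(\xi)+U^*(\eta)-\xi\cdot\eta\ge s+w(\xi)+w^*(\eta)-\xi\cdot\eta\ge s+\frac a{8L}(|\eta|-L)_+.
\]
In (Z), such pairs form a $\pi$-null set. In (P), \eqref{Vlower} bounds their density by $e^{-hs/2-h\delta(|\eta|-L)_+}$, so their mass is again at most $CL^nmm'e^{-hs/2}\le C$. Thus $|E_t|\le(1-a)|E_{t-3s}|+C\delta$, which implies \eqref{levels}.
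\end{proof}

We recall some standard facts \cite{F}. If $c\le\lambda\le C$, the convex solution of $\det D^2w_0=\lambda$ in $\Omega$, $w_0=0$ on $\partial\Omega$, is bounded in $C^{1/n}(\overline\Omega)$. It is smooth in $\Omega$. At a given distance from $\partial\Omega$, its derivatives and $(D^2w_0)^{-1}$ are uniformly bounded.

\begin{Proposition}\label{prop:hom}
There is $\beta=\beta(n)\in(0,1)$ with the following property. If $\delta\le c$, then $c\le\lambda\le C$ and $|U-w_0|\le C\delta^\beta$ in $\Omega$. Equivalently, $|u-\bar u_h|\le Ch\delta^\beta$ in $S_h$, where $\det D^2\bar u_h=1$ in $S_h$ and $\bar u_h=h$ on $\partial S_h$.
\end{Proposition}

\begin{proof}
Take $a=\frac14$. The conclusion of Lemma \ref{lem:comparison}(i) fails for $w=(|\xi|^2-n^2)/(2n^2)$, and that of (ii) fails for $w=2(|\xi|^2-1)$. This bounds $\lambda$ from both sides.

Now let $a=C\delta^{1/(2n+6)}$ and $w_1(\xi)=(1+a)^2w_0(\xi/(1+a))$. On $\overline\Omega$, we have $w_1\le0$, $|\nabla w_1|\le C/a$ and $|w_1-w_0|\le Ca^{1/n}$. Apply the lemma to $(1+a)w_1$ and to $(1-a)w_1+Ca^{1/n}$.
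\end{proof}

\subsection{Growth at every scale}

Below, $\nabla u$ denotes any Borel selection of $\partial u$.

\begin{Proposition}\label{prop:quad}
There is a unique positive definite $A$ with $\det A=1$ such that $\varphi=u-\frac12x^\top Ax$ satisfies, for all $x_0,x,x'$ and $r\ge1$,
\begin{equation}\label{zyg}
\inf_{\ell\ \mathrm{affine}}\ \sup_{B_r(x_0)}|\varphi-\ell|\le Cr,\qquad
|\nabla\varphi(x)-\nabla\varphi(x')|\le C\log(2+|x-x'|).
\end{equation}
In case (P), moreover,
\begin{equation}\label{gauss}
c|y-\nabla u(x)|^2-C\le\Psi(x,y)\le C|y-\nabla u(x)|^2+C.
\end{equation}
Here the constants also depend on an upper bound for $|A|$.
\end{Proposition}

\begin{proof}
\textbf{Step 1.} Let $R$ be large and $\delta(h)\le\delta_*(R)$. By Proposition \ref{prop:hom}, in the variable $\xi$ the section $S_{h/R}$ lies between the balls of radii $cR^{-1/2}$ and $CR^{-1/2}$ centered at the minimum point of $w_0$. Hence
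\[
cR^{1/2}\delta(h)\le\delta(h/R)\le CR^{1/2}\delta(h).
\]
Fix a large $R$ with $cR^{1/2}\ge2$, and then a small $\delta_*$. Write $S^k,\delta_k,\bar u^k$ for the objects at height $R^k$. Let $k_0$ be the least integer such that $\delta_k\le\delta_*$ for all $k\ge k_0$. For these $k$, we have $\delta_{k+1}\le\delta_k/2$.

The difference $\bar u^{k+1}-\bar u^k$ is $O(R^k\delta_k^\beta)$ in $S^k$. In the normalized interior of $S^k$, it solves a uniformly elliptic linear equation with Lipschitz coefficients. By the Schauder estimate,
\[
(1-C\delta_k^\beta)D^2\bar u^k\le D^2\bar u^{k+1}\le(1+C\delta_k^\beta)D^2\bar u^k\quad\text{in }S^{k-1}.
\]
Thus $D^2\bar u^k$ converges locally uniformly. The limit is a constant matrix $A$, because $D^3w_0$ is bounded and a fixed compact set has normalized diameter tending to zero. We have $\det A=1$, and $D^2\bar u^k$ lies between $(1\mp C\delta_k^\beta)A$ in $S^{k-1}$.

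Consequently $cR^kI\le T^\top AT\le CR^kI$ at height $R^k$, and $\delta_k\le C_AR^{-k/2}$, for $k\ge k_0$. Since $\delta_*<\delta_{k_0-1}\le C\delta_{k_0}$, we get $k_0\le C_A$. Altogether,
\begin{equation}\label{beta}
\inf_{\ell}\sup_{B_r(x_0)}|\varphi-\ell|\le C_Ar^{2-\beta}\qquad(r\ge1).
\end{equation}
This property determines $A$, and shows that $A$ does not depend on $(x_0,y_0)$. So \eqref{beta} holds uniformly in $x_0$. After a linear change of variables, $A=I$.

\textbf{Step 2.} Suppose that \eqref{beta} holds with some $\beta\in(0,1]$. The slopes of the approximating affine functions at radii $r$ and $2r$ differ by $O(r^{1-\beta})$. At radius one, the convexity of $u$ shows that the slope is $\nabla\varphi(x_0)+O(1)$. Hence
\begin{equation}\label{gradbeta}
|\nabla\varphi(x)-\nabla\varphi(x')|\le C(1+|x-x'|)^{1-\beta}
\end{equation}
if $\beta<1$. If $\beta=1$, we obtain \eqref{zyg}. In either case,
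\[
\tfrac14|\zeta|^2-C\le u(x+\zeta)-u(x)-\nabla u(x)\cdot\zeta\le|\zeta|^2+C.
\]
In (P), use this in the second equation of \eqref{sys}, at the point where $\nabla u=y$. It shows that $v$ differs from the Legendre transform of $u$ by $O(1)$. Taking Legendre transforms in the last display then gives \eqref{gauss}. In both (P) and (Z), the conditional laws $\pi_x$ satisfy
\begin{equation}\label{tails}
\int e^{c|y-\nabla u(x)|^2}\ud\pi_x(y)\le C.
\end{equation}

\textbf{Step 3.} We show that if \eqref{beta} holds with $\beta<1$, then it holds with $\beta'=\min\{1,2\beta\}$. Finitely many repetitions then complete the proof.

Let $\chi\in C_c^\infty(\R^n)$, $\chi_r=\chi((\cdot-x_0)/r)$ and $p=\nabla\varphi(x_0)$. Both marginals have mean density one, so
\[
\int\big(\chi_r(y-p)-\chi_r(x)\big)\ud\pi=O(r^{n-1}).
\]
Expand the integrand to first order at $x$. The remainder is $O(r^{-2}|y-p-x|^2)$, and vanishes unless $x$ or $y-p$ is in the support of $\chi_r$. By \eqref{gradbeta} and \eqref{tails}, pairs with $|x-x_0|\ge Cr$ contribute $O(r^{-2})$ to its integral, and the other pairs contribute $O(r^{n-2\beta})$. Using \eqref{tails} again,
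\[
\int\nabla\chi_r\cdot(\nabla\varphi-p)\ud\mu=O(r^{n-\beta'}).
\]
This integrand oscillates by $O(1/r)$ on each cell, so we may replace $\mu$ by Lebesgue measure. Writing $f_{(r)}=r^{-n}f(\cdot/r)$ and integrating by parts, we obtain
\[
\|\varphi*(\Delta\chi)_{(r)}\|_{L^\infty}\le C_\chi r^{2-\beta'}\qquad(r\ge1).
\]
Let $\psi$ be a radial mollifier. Then $\psi-\psi_{(2)}=\Delta\chi$ for some $\chi\in C_c^\infty$. Apply the estimate to $\chi$ and to its second derivatives. It shows that $\varphi*(\psi_{(r)}-\psi_{(2r)})$ is $O(r^{2-\beta'})$ and has Hessian $O(r^{-\beta'})$.

By \eqref{beta}, $\varphi-\varphi*\psi$ is bounded, and $D^2(\varphi*\psi_{(r)})\to0$ as $r\to\infty$. Summing over the dyadic scales below and above $r=2^k$ gives
\[
|\varphi-\varphi*\psi_{(r)}|\le Cr^{2-\beta'},\qquad |D^2(\varphi*\psi_{(r)})|\le Cr^{-\beta'}.
\]
This proves \eqref{beta} with $\beta'$.
\end{proof}

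From now on we normalize $A=I$. The dependence of the constants on $|A|$ is absorbed into the bounds for $D$ and $D'$.

\section{H\"older estimates for differences of solutions}\label{sec:holder}

\subsection{The linear equation}

Let $(u,v)$ and $(\tilde u,\tilde v)$ be global solutions with $A=I$. Put $W=\tilde u-u$, and assume that
\[
P:=\max\{2,\|\nabla W\|_{L^\infty}\}<\infty.
\]
Let $X$ be the disjoint union of two copies of $\R^n$, with points denoted by $x$ and $y$ respectively. It carries the measure $\mathfrak m$ equal to $\mu$ on the first copy and $\nu$ on the second. For $f:X\to\R$, write $df(x,y)=f(x)-f(y)$. Define
\[
F(x)=W(x),\quad F(y)=v(y)-\tilde v(y),\quad
K=\int_0^1e^{-(1-t)\Psi-t\tilde\Psi}\ud t,\quad \kappa=K\,\mu\otimes\nu.
\]
Then $dF=\tilde\Psi-\Psi$ and $K\,dF=e^{-\Psi}-e^{-\tilde\Psi}$. By \eqref{sys},
\begin{equation}\label{mean}
\int K\,dF\ud\nu(y)=0\ \text{ for every }x,\qquad \int K\,dF\ud\mu(x)=0\ \text{ for every }y.
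\end{equation}

Choose a Borel position map $q:X\to\R^n$ with $q(x)=x$ and $|\nabla u(q(y))-y|\le C$. One choice is $q(y)=(\nabla u)^{-1}(y)$. Set
\[
\omega_f(r)=\sup\{|f(p)-f(p')|:\ |q(p)-q(p')|\le r\}.
\]
We use the same notation for the modulus of continuity of a function on $\R^n$. These moduli are subadditive.

Put $\rho=|y-\nabla u(x)|$ and $\tilde\rho=|y-\nabla\tilde u(x)|$. By \eqref{zyg}, $1+\rho$ is comparable to $1+|x-q(y)|$. Since $(1-t)\rho^2+t\tilde\rho^2\ge\frac12\min\{\rho,\tilde\rho\}^2+\frac12(1-t)\rho^2$, \eqref{gauss} gives
\begin{equation}\label{Kupper}
(1+|x-q(y)|^2)K(x,y)\le C(e^{-c\rho^2}+e^{-c\tilde\rho^2}).
\end{equation}
The integrals of the right side against $\mu$ and against $\nu$ are bounded independently of $P$. Also, $K\le Ce^{-c|x-q(y)|^2}$ when $|x-q(y)|\ge CP$.

We consider solutions of
\begin{equation}\label{weak}
\int df\,d\psi\ud\kappa=\int G\,d\psi\ud\kappa
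\quad\text{for all bounded Borel $\psi$ with bounded support}
\end{equation}
in two settings.
\begin{itemize}
\item[(a)] $f=F$ and $G=0$. We put $\tau=C_2P^2$ with $C_2$ large. Constants do not depend on $P$.
\item[(b)] $P\le C$, and $f$ is any Borel solution with $\omega_f(1)<\infty$. We put $\tau=0$.
\end{itemize}
We measure $G$ by
\[
\|G\|_r^2=\sup_{x_0}\ r^{-n}\int_{\{x\in B_r(x_0)\text{ or }q(y)\in B_r(x_0)\}}G^2\ud\kappa.
\]

Let $g=f-t$ or $g=(f-t)_+$, and let $\eta$ be a compactly supported Lipschitz function of $q$. Then
\[
df\,d(\eta^2g)\ge dg\,d(\eta^2g)=|d(\eta g)|^2-g(x)g(y)|d\eta|^2,
\]
and $d(\eta^2g)=\eta(x)d(\eta g)+\eta(y)g(y)d\eta$. Testing \eqref{weak} with $\eta^2g$ therefore gives
\begin{equation}\label{cacc}
\int|d(\eta g)|^2\ud\kappa\le C\int\Big[\big(g(x)^2+g(y)^2\big)|d\eta|^2+\big(\eta(x)^2+\eta(y)^2\big)G^2\Big]\ud\kappa.
\end{equation}

Partition $\R^n$ into a grid of cubes $Q_j$, $j\in\Z^n$, of a fixed large side length. Then each block $X_j=q^{-1}(Q_j)$ has $\mu$-mass and $\nu$-mass in $[c,C]$. Let $X_j^*$ be the union of the $X_i$ with $|i-j|_\infty\le1$. Let $[f]_j$ be the $\mu$-average of $f$ over $Q_j$ in the first copy, and put
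\[
a_j(f)^2=\int_{X_j^*}|f-[f]_j|^2\ud\mathfrak m,\qquad \E_j(f)=\int_{\{x,y\in X_j^*\}}|df|^2\ud\kappa.
\]
The following lemma replaces uniform ellipticity.

\begin{Lemma}\label{lem:coercive}
In both settings, for $|i-j|_\infty\le1$ and $t\in\R$,
\begin{gather*}
\big|[(f-t-\tau)_+]_i-[(f-t-\tau)_+]_j\big|^2\le C\E_j((f-t)_+),\\
|[f]_i-[f]_j|^2\le C\E_j(f),\qquad a_j(f)^2\le C\E_j(f)+C\tau^2.
\end{gather*}
The same holds for $-f$.
\end{Lemma}

\begin{proof}
Let $P_j$ be the value of $|\nabla W|$ at the center of $Q_j$. By \eqref{zyg} and \eqref{gauss}, for $x,y\in X_j^*$,
\[
|\nabla W(x)|\le P_j+C,\qquad K\ge\frac c{1+P_j^2},\qquad cP_j^2-C\le dF\le CP_j^2+C.
\]
If $P_j$ is bounded by a constant, then $K\ge c$ there. Hence $a_j(g)^2\le C\E_j(g)$ for every $g$, and all three inequalities follow. This covers setting (b).

Now let $f=F$ and let $P_j$ exceed a large constant. Then $\E_j(F)\ge cP_j^2$. The oscillation of $F$ is at most $CP_j$ on the part of $X_j^*$ in the first copy, and at most $\tau$ on all of $X_j^*$. This gives the last two inequalities. In the first, the left side vanishes unless $F>t+\tau$ somewhere in $X_j^*$. In that case $F>t$ throughout $X_j^*$, so $\E_j((F-t)_+)=\E_j(F)\ge cP_j^2$.
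\end{proof}

\subsection{Decay of oscillation}

Define
\[
\sigma(r)^2=\sup_{x_0}\ \inf_{t\in\R}\ r^{-n}\int_{q^{-1}(B_r(x_0))}|f-t|^2\ud\mathfrak m.
\]
We use De Giorgi's theorem in the following form \cite[Chapter 7]{G}. Suppose that $g\in H^1_{\rm loc}(\R^n)$ and that, for all $t$ and all concentric balls with $\rho<R$,
\begin{equation}\label{DG}
\int_{B_\rho}|\nabla(\pm g-t)_+|^2\le\frac{C_0}{(R-\rho)^2}\int_{B_R}(\pm g-t)_+^2.
\end{equation}
Then $\operatorname{osc}_{B_\theta}g\le C\theta^{\alpha_0}\|g\|_{L^2(B_1)}$ for $\theta\le\frac12$, where $C$ and $\alpha_0>0$ depend only on $n$ and $C_0$.

\begin{Lemma}\label{lem:decay}
There are constants $\theta\in(0,\frac14)$ and $N$ such that, in both settings,
\[
\sigma(\theta r)\le\tfrac12\sigma(r)+N(\tau+r\|G\|_r)\qquad\text{for }r\ge NP.
\]
\end{Lemma}

\begin{proof}
Fix $\theta$, and suppose that there is a counterexample for each $N=1,2,\dots$; all the data may depend on $N$. Note that $\sigma(\theta r)\le\theta^{-n/2}\sigma(r)$. Dividing $f,G,\tau$ by $\sigma(r)$ preserves \eqref{cacc} and Lemma \ref{lem:coercive}. So we may assume that
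\[
\sigma(r)=1,\qquad\sigma(\theta r)>\tfrac12,\qquad\tau+r\|G\|_r\to0,\qquad r/P\to\infty.
\]
Choose a center $x_0$ at which the expression defining $\sigma(\theta r)$ exceeds $\frac12$. Subtract from $f$ its mean over $q^{-1}(B_r(x_0))$. By chaining overlapping balls, $\int_{q^{-1}(B_{lr}(x_0))}f^2\ud\mathfrak m\le Cl^{n+2}r^n$ for $l\ge1$.

Let $B\subset B'$ be concentric balls of radii $\rho<R$, and let $g$ be $f$ or $(\pm f-t)_+$. Apply \eqref{cacc} with a cutoff equal to one near $x_0+rB$ and supported halfway to the boundary of $x_0+rB'$. Pairs with both positions in $x_0+rB'$ are controlled by \eqref{Kupper}. The other pairs with $d\eta\ne0$ have $|x-q(y)|\ge c(R-\rho)r\gg P$, and are negligible by the Gaussian decay of $K$. Hence
\begin{equation}\label{limitcacc}
r^{2-n}\sum_{Q_j\subset x_0+rB}\E_j(g)\le\frac{Cr^{-n}}{(R-\rho)^2}\int_{q^{-1}(x_0+rB')}g^2\ud\mathfrak m+o(1).
\end{equation}

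Consider the step functions equal to $[f]_j$ on $(Q_j-x_0)/r$. By \eqref{limitcacc} and Lemma \ref{lem:coercive}, they and their discrete gradients are bounded in $L^2_{\rm loc}$. A subsequence converges in $L^2_{\rm loc}$ to some $f_\infty\in H^1_{\rm loc}$, with $\|f_\infty\|_{L^2(B_1)}\le C$. Moreover,
\begin{equation}\label{smalla}
\sum_{Q_j\subset x_0+rB}a_j(f)^2=o(r^n)\quad\text{for every ball }B.
\end{equation}
Thus the step functions built from $(\pm f-t-\tau)_+$ converge to $(\pm f_\infty-t)_+$. Lemma \ref{lem:coercive}, \eqref{limitcacc} and lower semicontinuity now show that $f_\infty$ satisfies \eqref{DG}, with $C_0$ independent of $\theta$. By De Giorgi's theorem and \eqref{smalla}, $\frac12\le C\theta^{\alpha_0}$. This is false for small $\theta$.
\end{proof}

Let $\theta^\alpha=\frac12$. For $NP\le s\le r$, put $H=\tau+(r/s)^{n/2}r\|G\|_r$. Iterating Lemma \ref{lem:decay} gives
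\begin{equation}\label{L2decay}
\sigma(t)\le C(t/r)^\alpha\omega_f(r)+CH\qquad(s\le t\le r).
\end{equation}
Comparing the means of $f$ over balls at the dyadic scales between $s$ and $t$, we get
\begin{equation}\label{supdecay}
\omega_f(t)\le C(t/r)^\alpha\omega_f(r)+C\omega_f(s)+CH\log(2r/s)\qquad(0<t\le r).
\end{equation}

When $P$ is bounded, we also need an estimate of Meyers type. Put
\[
g_j(F)=\sum_ie^{-|i-j|}a_i(F).
\]

\begin{Lemma}\label{lem:meyers}
Suppose that $P\le C$. Then $\omega_F(t)\le C\omega_W(t)$ for $t\ge1$, and
\begin{equation}\label{pointwise}
|F(p)-F(p')|\le Ce^{C|q(p)-q(p')|}g_j(F)\qquad(p\in X_j,\ p'\in X).
\end{equation}
Moreover, there is a constant $p_1>2$ such that, for all $i\in\Z^n$ and $r\ge1$,
\begin{equation}\label{meyers}
\Big(\avg_{|j-i|\le r}g_j(F)^{p_1}\Big)^{1/p_1}\le C\,\frac{\omega_W(r)}r.
\end{equation}
\end{Lemma}

\begin{proof}
Here $ce^{-C|x-q(y)|^2}\le K\le Ce^{-c|x-q(y)|^2}$. By \eqref{mean}, each value of $F$ on one copy is an average of $F$ over the other copy, with weights bounded by a Gaussian. This proves the first assertion. It also gives $|F-[F]_j|\le Cg_j(F)$ on $X_j$, since $|[F]_i-[F]_j|\le Ce^{C|i-j|}g_j(F)$ by summation along a lattice path. As $g_i\le e^{|i-j|}g_j$, \eqref{pointwise} follows.

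Write $a_j=a_j(F)$. By \eqref{cacc} and Lemma \ref{lem:coercive}, for $\rho\ge1$ and $t\in\R$,
\begin{equation}\label{cacctail}
\sum_{|j-i|\le\rho}a_j^2\le C\rho^{-2}\sum_je^{-|j-i|/\rho}\big(|[F]_j-t|^2+a_j^2\big).
\end{equation}
Taking $t=[F]_i$ and $\rho=r$ gives $\avg_{|j-i|\le r}a_j^2\le C\omega_W(r)^2/r^2$.

Let $p_0=\max\{1,\frac{2n}{n+2}\}$. On a lattice ball of radius $R$, the root mean square oscillation of $[F]_j$ is at most $CR(\avg a_j^{p_0})^{1/p_0}$, by the discrete Sobolev-Poincar\'e inequality. The same bound holds for $(\avg a_j^2)^{1/2}$, because $\ell^{p_0}\subset\ell^2$ and $n/p_0-n/2\le1$. Use these bounds in \eqref{cacctail} with $R=2^l\rho$, taking for $t$ the mean of $[F]_j$ over $|j-i|\le\rho$. We obtain
\begin{equation}\label{RH}
\Big(\avg_{|j-i|\le\rho}a_j^2\Big)^{1/2}\le C\sum_{l\ge0}2^{-l(n+2)}\Big(\avg_{|j-i|\le2^l\rho}a_j^{p_0}\Big)^{1/p_0}.
\end{equation}
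Lemma \ref{lem:gehring} gives \eqref{meyers} with $a_j$ in place of $g_j(F)$. Minkowski's inequality completes the proof.
\end{proof}

\begin{Proposition}\label{prop:holder}
For $1\le t\le r$, with $C$ independent of $P$,
\begin{equation}\label{holdera}
\omega_W(t)\le C(t/r)^\alpha\omega_W(r)+CP^2\log(2r).
\end{equation}
If $P\le C$, then
\begin{equation}\label{holderb}
\omega_F(t)\le C(t/r)^\alpha\omega_W(r).
\end{equation}
\end{Proposition}

\begin{proof}
Both estimates are immediate if $r<NP$. Otherwise take $s=NP$ in \eqref{supdecay}. We have $\omega_W\le\omega_F\le\omega_W+CP^2$ and $\omega_F(s)\le CP^2$, which gives \eqref{holdera}. If $P\le C$, we use setting (b) with $G=0$, so that $H=0$. By \eqref{pointwise}, $\omega_F(s)\le C\sigma(s)$, provided that $N$ is large. Now \eqref{L2decay} and \eqref{supdecay} give \eqref{holderb}.
\end{proof}

\section{Lipschitz estimates for global solutions}\label{sec:lip}

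Recall that $A=I$. For $r\ge1$, define
\[
d(r)=\max\Big\{\frac1r,\ \sup_{|\zeta|\le r}\ \min_{z\in\Gamma,\,z'\in\Gamma'}\Big(\frac{|z-\zeta|}r+|z-z'|\Big)\Big\}.
\]
Clearly $d(r)\le C$. Although $d(r)$ may decay very slowly, we have the following uniform bound.

\begin{Lemma}\label{lem:arith}
For every $\gamma>0$, $\sum_{k\ge0}d(2^k)^\gamma\le C_\gamma$.
\end{Lemma}

\begin{proof}
It suffices to show that, for $0<\delta<1$, we have $d(2^k)>\delta$ for at most $C\log(2/\delta)$ values of $k$. We use the following transference theorem \cite{H}. For every lattice $\mathcal L\subset\R^{2n}$ of full rank and every point $p$, there is a nonzero $w$ in the dual lattice $\mathcal L^*$ with
\[
\dist(w\cdot p,\Z)\ge c(n)|w|\dist(p,\mathcal L).
\]

Suppose that $r\ge1/\delta$ and $d(r)>\delta$. Apply the theorem to $\mathcal L=\{(z/r,z-z')\}$ and a point $p=(\zeta/r,0)$ with $|\zeta|\le r$ and $\dist(p,\mathcal L)\ge\delta/2$. The dual vector has the form $w=(r(\xi-\eta),\eta)$ with $\xi\in\Gamma^*$ and $\eta\in\Gamma'^*$. Thus $|w|\ge c$ and $c\delta|w|\le\min\{1,r|\xi-\eta|\}$. Hence
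\[
|\xi|+|\eta|\le C/\delta,\qquad c\delta\le r|\xi-\eta|\le C/\delta.
\]

Suppose that $r_0,\dots,r_{2n}$ are such radii, with $r_{i+1}\ge Qr_i$ and $Q\ge1$. The vectors $(\xi_i,\eta_i)$ have integer coordinates of size $O(1/\delta)$ in the dual bases. By Cramer's rule, they satisfy a nontrivial integer relation with coefficients $O(\delta^{-2n})$. If $i$ is the first index with a nonzero coefficient, then
\[
\frac{c\delta}{r_i}\le|\xi_i-\eta_i|\le C\delta^{-2n}\sum_{l>i}|\xi_l-\eta_l|\le\frac{C\delta^{-2n-1}}{Qr_i}.
\]
Therefore $Q\le C\delta^{-2n-2}$, which gives the required count.
\end{proof}

For $f:\R^n\to\R$, let $\Delta_\zeta f=f(\cdot+\zeta)-f$ and
\[
M_f(t,r)=\sup_{|\zeta|\le t,\ |\zeta'|\le r}\|\Delta_\zeta\Delta_{\zeta'}f\|_{L^\infty}=\sup_{|\zeta|\le t}\omega_{\Delta_\zeta f}(r).
\]
The identity $2\Delta_\zeta=\Delta_{2\zeta}-\Delta_\zeta^2$ gives Marchaud's inequalities
\begin{equation}\label{marchaud}
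2\omega_f(r)\le\omega_f(2r)+M_f(r,r),\qquad M_f(t,r)\le\tfrac12M_f(2t,r)+M_f(t,t).
\end{equation}

\begin{Lemma}\label{lem:boot}
Suppose that $M_f(r,r)<\infty$ and $M_f(t,t)\le C_0(t/r)^\alpha M_f(t,r)+H$ for $0<t\le r$. Then
\[
M_f(2^{-l}r,2^{-l}r)\le C2^{-l(1+\alpha)}M_f(r,r)+CH\qquad(l\ge0),
\]
where $C$ depends only on $C_0$ and $\alpha$.
\end{Lemma}

\begin{proof}
Let $M_l=M_f(2^{-l}r,r)$. For large $l$, the hypothesis and \eqref{marchaud} give $M_l\le(1+C2^{-l\alpha})(\frac12M_{l-1}+H)$. The product of the factors $1+C2^{-l\alpha}$ converges, so $M_l\le C2^{-l}M_0+CH$. Insert this into the hypothesis.
\end{proof}

\begin{Proposition}\label{prop:bounded}
Let $(u,v)$ be a global solution with $A=I$, and let $e(r)=M_\varphi(r,r)/r$. Then $\sum_{k\ge0}e(2^k)^\gamma\le C_\gamma$ for $0<\gamma\le1$. Moreover, there is $b\in\R^n$ such that
\begin{equation}\label{drift}
|\nabla u(x)-x-b|\le C,\qquad \|\Delta_\zeta\varphi-b\cdot\zeta\|_{L^\infty}=o(|\zeta|)\ \text{ as }|\zeta|\to\infty.
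\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{zyg}, $e(r)\le C$ for $r\ge1$. By \eqref{marchaud}, it follows that $M_\varphi(t,r)\le Ct\log(2+r/t)$ for $t\ge1$.

Fix $r\ge1$ and $|\zeta|\le r$, and write $d=d(r)$. Choose $z,z'$ with $|z-\zeta|\le dr$ and $|z-z'|\le d$. For the translate \eqref{translate},
\[
W:=u^z-u=\Delta_z\varphi+(z-z')\cdot x+\text{const}.
\]
Since $dr\ge1$,
\begin{equation}\label{approx}
\omega_{W-\Delta_\zeta\varphi}(r)\le M_\varphi(dr,r)+dr\le Cd^{1/2}r.
\end{equation}
By \eqref{zyg}, $P\le C\log(2r)$. So the last term in \eqref{holdera} is at most $Cr^{1/2}\le Cd^{1/2}r$. Taking the supremum over $|\zeta|\le t$, we get
\[
M_\varphi(t,t)\le C(t/r)^\alpha M_\varphi(t,r)+Cd^{1/2}r\qquad(1\le t\le r).
\]
For $t<1$ this holds trivially. By Lemma \ref{lem:boot}, for a fixed large integer $l$,
\[
e(2^k)\le\tfrac12e(2^{k+l})+Cd(2^{k+l})^{1/2}\qquad(k\ge0).
\]
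Since $e$ is bounded, $e(2^k)\le C\sum_{i\ge1}2^{-i}d(2^{k+il})^{1/2}$. Lemma \ref{lem:arith} gives the summability.

For $|\zeta|\le1$, consecutive terms of the sequence $2^{-k}\Delta_{2^k\zeta}\varphi(x)$ differ by at most $e(2^k)$. So the sequence converges, uniformly in $x$ and $\zeta$. Its terms at $x$ and at $x'$ differ by at most $e(2^k)$ once $2^k\ge|x-x'|$. Hence the limit is independent of $x$. It is then additive and locally bounded in $\zeta$, so it equals $b\cdot\zeta$ for some $b$. We have shown that
\[
\|\Delta_\zeta\varphi-b\cdot\zeta\|_{L^\infty}\le2^k\sum_{i\ge k}e(2^i)\qquad(|\zeta|\le2^k).
\]
This gives the second assertion in \eqref{drift}. The case $k=0$ and the convexity of $u$ give the first.
\end{proof}

\begin{Proposition}\label{prop:lip}
If two global solutions have types $(I,b)$ and $(I,\tilde b)$, then
\[
\|\nabla\tilde u-\nabla u\|_{L^\infty}\le C|\tilde b-b|.
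\]
\end{Proposition}

\begin{proof}
By \eqref{drift}, we may assume that $|\tilde b-b|\le1$. After translating $\nu$, we have $b=0$. All the solutions below have gradient $x+O(1)$. So we are in setting (b), and we take $q$ to be the identity on both copies. Let $W,F,K$ belong to the pair $u,\tilde u$, and let $e,\tilde e$ be as in Proposition \ref{prop:bounded}. Put
\[
\epsilon=\epsilon(r)=e(r)+\tilde e(r)+d(r)^{1/2}.
\]
Then $r^{-1/2}\le\epsilon(r)\le C$, and $\sum_k\epsilon(2^k)^\gamma\le C_\gamma$ for $0<\gamma\le1$.

\textbf{Step 1.} Fix $r\ge1$ and $|\zeta|\le r$, and choose $z,z'$ as in the preceding proof. Let $F^z,K^z$ belong to the pair $u^z,\tilde u^z$. Thus $F^z(x)=F(x+z)$ and $F^z(y)=F(y+z')$. The function $f=F^z-F$ solves \eqref{weak} with
\[
G=(1-K^z/K)\,dF^z.
\]
We claim that, with $\gamma_0=1-2/p_1$,
\begin{equation}\label{source}
r\|G\|_r\le C\epsilon^{\gamma_0}\omega_W(r).
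\end{equation}

Let $F_1$ and $F_2$ be the differences associated with the pairs $u,u^z$ and $\tilde u,\tilde u^z$. Put $g'_j=g_j(F_1)+g_j(F_2)$. Then $g_j'\le C$. By \eqref{approx} and \eqref{meyers},
\[
\avg_{|j-i|\le r}(g_j')^2\le C\epsilon^2.
\]
By the definition of $K$,
\[
|\log(K^z/K)|\le\max\{|dF_1|,|dF_2|\}\le C(1+|x-y|).
\]
Hence \eqref{pointwise} gives $|G|\le Ce^{C|x-y|}g_j'\,g_j(F^z)$ whenever $x$ or $y$ lies in $X_j$. As $K\le Ce^{-c|x-y|^2}$, the integral of $G^2$ over these pairs is at most $C(g_j')^2g_j(F^z)^2$. H\"older's inequality, the bound $g_j'\le C$, and \eqref{meyers} for $F^z$ now prove \eqref{source}.

\textbf{Step 2.} Let $s=r\min\{1,\epsilon\}^{\gamma_0/n}$. Then $s\ge r^{1/2}\ge NP$ when $r\ge r_0$, for a constant $r_0$. By \eqref{holderb},
\[
\omega_f(s)\le C(s/r)^\alpha\omega_W(r),\qquad
\sup_X|f-(\Delta_\zeta W)\circ q|\le Cd(r)^\alpha\omega_W(r).
\]
Insert these bounds and \eqref{source} into \eqref{supdecay}, and take the supremum over $|\zeta|\le t$. For some constant $\gamma\in(0,1]$, we obtain
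\begin{equation}\label{excessW}
M_W(t,t)\le C(t/r)^\alpha M_W(t,r)+C\epsilon(r)^\gamma\omega_W(r)\qquad(0<t\le r,\ r\ge r_0).
\end{equation}

\textbf{Step 3.} Put $L_k=2^{-k}\omega_W(2^k)$ and $E_k=2^{-k}M_W(2^k,2^k)$. The sequence $L_k$ is nonincreasing, and $E_k\le2L_k$. By \eqref{drift}, $L_k\to|\tilde b-b|$. By \eqref{excessW} and Lemma \ref{lem:boot}, for a fixed large $l$ with $2^l\ge r_0$,
\[
E_k\le\tfrac12E_{k+l}+C\epsilon(2^{k+l})^\gamma L_{k+l}\qquad(k\ge0).
\]
Hence $E_k\le\eta_kL_{k+1}$, where $\eta_k=C\sum_{i\ge1}2^{-i}\epsilon(2^{k+il})^\gamma$ and $\sum_k\eta_k\le C$. By \eqref{marchaud}, $L_k\le(1+\eta_k)L_{k+1}$. Therefore $\omega_W(1)=L_0\le C|\tilde b-b|$.

Finally, differentiating \eqref{sys} and using \eqref{mean} gives
\[
\nabla W(x)=-\int(y-x)K\,dF\ud\nu(y).
\]
By Lemma \ref{lem:meyers}, this is at most $C\omega_W(1)$ in norm.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

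\begin{proof}[Proof of the existence part of Theorem \ref{thm:exist}]
Normalize $A=I$. Choose matrices $T_i\to I$ such that $\Lambda_i=\Gamma\cap T_i\Gamma'$ has rank $n$. Let $\nu_i=|\det T_i|(T_i)_\#\nu$. These measures have mean density one and converge weakly to $\nu$. All our constants for the pairs $\mu,\nu_i$ are uniform in $i$.

For $b\in\R^n$, we look for a solution with marginals $\mu,\nu_i$ of the form
\[
u=\tfrac12|x|^2+b\cdot x+f(x),\qquad v=\tfrac12|y-b|^2+g(y),
\]
where $f$ and $g$ are $\Lambda_i$-periodic. Then \eqref{sys} becomes a Schr\"odinger system on the torus $\R^n/\Lambda_i$. Its marginals have equal finite mass, and its kernel $\sum_{z\in\Lambda_i}e^{-|y+z-b-x|^2/2}$ is continuous and positive. Such a system has a continuous solution \cite{Beu,N}. We obtain solutions $(u_{i,b},v_{i,b})$ of type $(I,b)$, which we normalize by $u_{i,b}(0)=0$.

By Propositions \ref{prop:bounded} and \ref{prop:lip}, they satisfy \eqref{mainest} uniformly in $i$. Along a subsequence, $u_{i,b}(x)\to u_b(x)$ locally uniformly in $(x,b)$, and the limit family satisfies \eqref{mainest}. The second equation in \eqref{sys} shows that $v_{i,b}$ converges locally uniformly to some $v_b$. By \eqref{gauss}, we can also pass to the limit in the first equation. So $(u_b,v_b)$ is a global solution for $\mu,\nu$.

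By Proposition \ref{prop:bounded}, it has a type $(I,B(b))$. The bounds \eqref{mainest} show that $B$ is Lipschitz and that $|B(b)-b|\le C$. By Brouwer's fixed point theorem, $B$ is onto.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:exist} and \ref{thm:liouville} and of Corollary \ref{cor}]
By Propositions \ref{prop:quad} and \ref{prop:bounded}, every global solution has a type $(A,b)$ with $A$ compatible. By Proposition \ref{prop:lip}, the type determines the solution. These propositions also give \eqref{mainest}.

If $z$ and $z'$ are periods of $\mu$ and $\nu$, the translate \eqref{translate} of $u_{A,b}$ has type $(A,b+Az-z')$. By uniqueness,
\begin{equation}\label{equiv}
\nabla u_{A,b}(x+z)-z'=\nabla u_{A,b+Az-z'}(x).
\end{equation}
Define $\Phi_A(x,y)=\nabla u_{A,b}(x)-y$, where $b=y-Ax$. By \eqref{equiv}, this map is $\Gamma\times\Gamma'$-periodic. The matrix $D^2u_{A,b}(x)$ is the covariance of $\pi_x$, which is bounded by \eqref{tails}. Together with \eqref{mainest}, this shows that $\Phi_A$ is Lipschitz.

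If $z'=Az$, then \eqref{equiv} says that $\Delta_z(u_{A,b}-\frac12x^\top Ax-b\cdot x)$ is constant. The constant is zero, since the function in parentheses is $o(|x|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
By Rockafellar's theorem \cite{R}, a cyclically monotone set is contained in the subdifferential of a lower semicontinuous proper convex function. So we are in case (Z), and the assertion is the second estimate in \eqref{zyg}.
\end{proof}

\section{An example: the Dirac comb}\label{sec:comb}

Let $\mu=\sum_{z\in\Z^n}\delta_z$. We first take $\nu$ to be Lebesgue measure. The resulting statement is an analogue, for Laurent series in any number of variables, of the characterization of the exponential function in \cite{MW}.

\begin{Theorem}
Let $a_z>0$, and suppose that $\Theta(y)=\sum_{z\in\Z^n}a_ze^{z\cdot y}$ converges on $\R^n$. Then
\[
\int_{\R^n}\frac{a_ze^{z\cdot y}}{\Theta(y)}\ud y=1\quad\text{for every }z\in\Z^n
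\]
if and only if $a_z=\exp(-\frac12z^\top Az-b\cdot z-c)$ for some $b\in\R^n$, $c\in\R$ and positive definite $A$ with $\det A=1$.
\end{Theorem}

\begin{proof}
The condition says that $v=\log\Theta$ and $u(z)=-\log a_z$ extend to a global solution with $\varepsilon=1$. By Theorems \ref{thm:exist} and \ref{thm:liouville} and Corollary \ref{cor}, the restrictions of global solutions $u$ to $\Z^n$ are exactly the stated quadratic polynomials.
\end{proof}

Thus $\Theta$ is a Riemann theta function. At temperature $\varepsilon$, the potential is, up to a constant,
\[
v(y)=\varepsilon\log\sum_{z\in\Z^n}e^{(z\cdot(y-b)-\frac12z^\top Az)/\varepsilon}.
\]
As $\varepsilon\to0$, it converges to a piecewise affine function whose domains of linearity form the affine Voronoi tiling found in \cite[Section 5]{JLTT}.

We now take $\nu=\mu$.

\begin{Theorem}
For each positive definite $A$ with $\det A=1$, there is a function $\varrho_A$ on $\R^n$, bounded above and below by Gaussians, such that the following holds. The doubly stochastic matrices of the form $(p_iq_je^{i\cdot j})_{i,j\in\Z^n}$, with $p_i,q_j>0$, are exactly the matrices
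\[
\big(\varrho_A(Ai+b-j)\big)_{i,j\in\Z^n},\qquad \det A=1,\quad b\in\R^n.
\]
Different pairs $(A,b)$ give different matrices.
\end{Theorem}

\begin{proof}
These scalings are exactly the couplings $\pi_{A,b}$ of the global solutions with $\varepsilon=1$. Put $\varrho_A(b)=\pi_{A,b}(\{(0,0)\})$. Translating by $(i,j)$ and using uniqueness gives $\pi_{A,b}(\{(i,j)\})=\varrho_A(Ai+b-j)$. The Gaussian bounds follow from \eqref{gauss} and \eqref{mainest}. The matrix determines $u$ on $\Z^n$ up to a constant, and hence determines $(A,b)$.
\end{proof}

\begin{ex}\label{ex:zero}
Let $n\ge2$ and $E\subset\Z^{n-1}$. Define a permutation $T$ of $\Z^n$ by $T(z)=z+e_1$ on $\Z\times E$ and $T(z)=z$ elsewhere. Each $T(z)$ is a nearest lattice point to $z+e_1/2$, so the graph of $T$ is cyclically monotone. All these graphs lie in the subdifferential of one convex function of the form $\frac12|x|^2+\frac12x_1+O(1)$, and $E$ is arbitrary. Thus uniqueness and quasi-periodicity of the coupling both fail at zero temperature.
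\end{ex}

\appendix

\section{A Gehring lemma with tails}

We include the standard proof of the version of Gehring's lemma used in Section \ref{sec:holder}.

\begin{Lemma}\label{lem:gehring}
Let $1\le p_0<2$. Let $a_j\ge0$ be bounded on $\Z^n$ and satisfy \eqref{RH} for all $i$ and all $\rho\ge1$. Then there is $p_1>2$ such that, for $r\ge1$,
\[
\sup_i\Big(\avg_{|j-i|\le r}a_j^{p_1}\Big)^{1/p_1}\le C\sup_i\Big(\avg_{|j-i|\le r}a_j^2\Big)^{1/2}.
\]
Here $p_1$ and $C$ depend only on $n$, $p_0$ and the constant in \eqref{RH}.
\end{Lemma}

\begin{proof}
Let $\lambda_0=\sup_i\avg_{|j-i|\le r}a_j^2$ and $s=p_0/2$. Fix $i$, and put $\psi_j=a_j^2(1+|j-i|/r)^{-n-1}$. Then $\sum\psi\le C\lambda_0r^n$.

Let $\mathcal M$ be the centered maximal operator on $\Z^n$, over radii at least one. Averages of $\psi$ over balls of radius at least $r$ are at most $C\lambda_0$. For $\rho\le r$, the weight varies by a factor of at most $C2^{l(n+1)}$ on a ball of radius $2^l\rho$. So \eqref{RH} gives
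\[
\mathcal M\psi\le C\lambda_0+C(\mathcal M\psi^s)^{1/s}.
\]
For $\lambda\ge\lambda_1:=C\lambda_0$, the Calder\'on-Zygmund decomposition and the weak type $(1,1)$ inequality yield
\[
\sum_{\psi>\lambda}\psi\le C\lambda\,\#\{\mathcal M\psi>c\lambda\}\le C\lambda\,\#\{\mathcal M\psi^s>c\lambda^s\}\le C\lambda^{1-s}\sum_{\psi>c\lambda}\psi^s.
\]
Multiply by $\eta\lambda^{\eta-1}$, where $0<\eta<1$, and integrate over $\lambda\ge\lambda_1$. This gives
\[
\sum\psi^{1+\eta}\le\lambda_1^\eta\sum\psi+C\eta\sum\psi^{1+\eta}.
\]
The sums are finite. For small $\eta$, we conclude that $\sum\psi^{1+\eta}\le C\lambda_0^{1+\eta}r^n$. Take $p_1=2+2\eta$.
\end{proof}

\end{document}
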